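\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\proof}{\noindent\textbf{Proof:}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{On mutual information and non-causal estimation error
for the additive Gaussian channel: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a signal $x$ of arbitrary law, observed as $y=\rho x+w$, where $w$ is
an independent Gaussian noise on an abstract Wiener space. A short proof is
given of Zakai's version of the Guo--Shamai--Verd\'u relation,
$dI(x;y)/d\rho=\rho E|x-E(x|y)|_H^2$. An increment of the relative entropy of $y$
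is written exactly as the sum of a second order term and the mean of a cumulant
generating function, and convexity justifies the passage to the limit. The only
tool taken from Gaussian analysis is the Cameron--Martin formula, and the only
assumption is $E|x|_H^2<\infty$. A supplementary argument replaces this
assumption by the finiteness of the mutual information.
\end{abstract}

\section{Introduction}

Suppose that a random signal $x'(t)$, $0\le t\le T$, is amplified by a factor
$\rho$ and received in independent white noise. In integrated form the
observation is $y=\rho x+w$, with $w$ a Wiener process. Three objects describe
what $y$ reveals about $x$: the likelihood ratio $\ell$ of $y$ with respect to
$w$, the non-causal estimate $\bar x=E(x|y)$, and the mutual information
$I(\rho)$ between $x$ and $y$. Our subject is the relation
\begin{equation}\label{1.1}
\frac{dI}{d\rho}=\rho\,E|x-\bar x|_H^2 ,
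\qquad\text{where}\quad |h|_H^2=\int_0^T|h'(t)|^2dt .
\end{equation}

Mutual information was first linked to the causal estimation error, by Duncan
\cite{Du} and by Kadota, Zakai and Ziv \cite{KZZ}. On the non-causal side,
Esposito \cite{Es} and Hatsell and Nolte \cite{HN} related the estimate to the
derivatives of $\log\ell$ in finite dimensions. Relation \eqref{1.1} was
discovered by Guo, Shamai and Verd\'u (GSV) \cite{GSV}, who gave five proofs. The
principal one splits the channel in two and appeals to a separately proved
expansion of the information at low signal to noise ratio. The others go through
differentiation of densities, the de Bruijn identity, or Duncan's theorem. Zakai
\cite[Proposition 5.1]{Za} established \eqref{1.1} on an arbitrary abstract
Wiener space by means of the Malliavin calculus; see also \cite{MZ}.

The simplest earlier derivation known to us, and the closest to ours, is that of
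Han and Song \cite[Section 2.1]{HS} for the scalar channel. They hold $x$ and $w$
fixed as $\rho$ varies, which makes integration by parts unnecessary. They then
differentiate under two integral signs, and justify the two interchanges in an
appendix.

Our purpose is to give a proof of Zakai's theorem that needs no such technical
supplement. We adopt the viewpoint of Han and Song, but work with an exact
increment in place of a derivative. The quantity $\log\ell(y)$ depends on $\rho$
through the function $\ell$ and through the point $y$, and we change these one at
a time. Changing the function produces a relative entropy, which is of second
order by the data processing inequality. Changing the point produces a cumulant
generating function, which is convex and therefore dominates its own difference
quotients. The likelihood ratio is never differentiated in $\rho$, none of its
derivatives has to be estimated, and the dimension plays no role. There is no
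low signal expansion, truncation or stochastic calculus.

Section~2 sets up the model and section~3 recalls two elementary tools.
Section~4 gives a translation formula for the likelihood ratio, which also
yields the gradient formulas of \cite{Za}. Section~5 proves \eqref{1.1} for
signals of finite energy, the setting of the proofs just described. Section~6
deduces the case of infinite energy.

\section{The Wiener space and the channel}

\noindent\textbf{A.}\quad
Let $(W,H,\mu_W)$ be an abstract Wiener space, with $W^*\subset H\subset W$, and
let $w$ have law $\mu_W$. The scalar product and norm of $H$ are written
$(\cdot,\cdot)$ and $|\cdot|$. Fix an orthonormal basis $(e_i)$ of $H$ contained
in $W^*$, so that the variables $e_i(w)$ are independent $N(0,1)$ and
$e_i(h)=(h,e_i)$ for $h\in H$. For $v\in W$ and $a\in H$ put
$$
\pair{v}{a}=\sum_i e_i(v)\,(a,e_i)
$$
if the series converges, and $\pair{v}{a}=0$ otherwise. This function is jointly
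measurable. For each $a$ the series for $\pair{w}{a}$ converges a.s.\ and has law
$N(0,|a|^2)$; on the classical Wiener space it is $\int_0^Ta'\,dw$. Whenever the
series for $\pair{v}{a}$ converges,
\begin{equation}\label{2.1}
\pair{v+h}{a}=\pair{v}{a}+(h,a)\qquad\text{for all } h\in H .
\end{equation}
The Cameron--Martin theorem \cite[Section 2.4]{Bo} states that, for $a\in H$, the
law of $\rho a+w$ has the $\mu_W$-density
\begin{equation}\label{2.2}
L_\rho(a,v)=\exp\Bigl(\rho\pair{v}{a}-\half\rho^2|a|^2\Bigr).
\end{equation}

\medskip
\noindent\textbf{B.}\quad
The signal $x$ is an $H$-valued random variable with law $\mu_X$, independent of
$w$. The outputs
$$
y_\rho=\rho x+w,\qquad \rho\in\reals,
$$
are all built from the same $x$ and $w$. By \eqref{2.2} the pair $(x,y_\rho)$ has
density $L_\rho$ with respect to $\mu_X\times\mu_W$. Hence the likelihood ratio
of $y_\rho$, and the conditional law of $x$ given $y_\rho=v$, are
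\begin{equation}\label{2.3}
\ell_\rho(v)=\int_H L_\rho(a,v)\,\mu_X(da)>0,\qquad
\pi_\rho(da|v)=\frac{L_\rho(a,v)}{\ell_\rho(v)}\,\mu_X(da).
\end{equation}
Note that $L_0=\ell_0=1$. The mutual information and the non-causal estimate are
\begin{equation}\label{2.4}
I(\rho)=E\log\frac{L_\rho(x,y_\rho)}{\ell_\rho(y_\rho)},\qquad
\bar x=\int_H a\,\pi_\rho(da|y_\rho).
\end{equation}
For a given $\rho$, call $v$ \emph{regular} if $\ell_\rho(v)<\infty$ and the
series for $\pair{v}{a}$ converges for $\mu_X$-almost every $a$. By Fubini's
theorem $\mu_W$-almost every $v$ is regular, and so $y_\rho$ is regular a.s.

\medskip
\noindent\textbf{C.}\quad
In \cite{Za} the signal takes values in $W^*$, and $(x,h)$ has exponential
moments of all orders for each $h\in W^*$. The proof there also treats the energy
$E|x|^2$ as finite. We use neither of the first two conditions, and the third is
removed in section~6.

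\section{Two elementary tools}

\noindent\textsl{(a) Relative entropy}

For probability measures $P\ll Q$, the negative part of $\log(dP/dQ)$ is
$P$-integrable and $D(P\|Q)=\int\log(dP/dQ)\,dP\ge0$. Thus $\log(dP/dQ)$ is
$P$-integrable whenever $D(P\|Q)<\infty$. Replacing two joint laws by their
marginals does not increase $D$. This is the data processing inequality (see,
e.g., \cite{PW}).

\begin{lemma}\label{lem31}
Let $E|x|^2<\infty$ and $\sigma,\rho\in\reals$. Then
$\log(\ell_\sigma/\ell_\rho)(y_\sigma)$ is integrable, and
\begin{equation}\label{3.1}
0\le E\log\frac{\ell_\sigma}{\ell_\rho}(y_\sigma)
\le E\log\frac{L_\sigma}{L_\rho}(x,y_\sigma)=\half(\sigma-\rho)^2E|x|^2 .
\end{equation}
\end{lemma}

\proof
The second expectation is the relative entropy between the laws of
$(x,y_\sigma)$ and $(x,y_\rho)$, and the first is that between the laws of
$y_\sigma$ and $y_\rho$. This gives the inequalities. By \eqref{2.1}, a.s.\
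$$
\log\frac{L_\sigma}{L_\rho}(x,y_\sigma)
=(\sigma-\rho)\pair{w}{x}+\half(\sigma-\rho)^2|x|^2 ,
$$
and $\pair{w}{x}$ is $N(0,|x|^2)$ given $x$. This gives the equality.
\qed

\noindent\textsl{(b) Cumulant generating functions}

Let $\xi$ be a real random variable for which $\Lambda(t)=\log Ee^{t\xi}$ is
finite at $t=\pm1$. Then $\Lambda$ is convex, $\Lambda(0)=0$ and
$\Lambda'(0)=E\xi$. Since the difference quotients of a convex function increase,
\begin{equation}\label{3.2}
-\Lambda(-1)\le\frac{\Lambda(t)}{t}\le\Lambda(1),\qquad 0<|t|\le1 .
\end{equation}

\section{The likelihood ratio and the non-causal estimate}

No moment assumption is made in this section. As in the computations of
\cite{Za}, $\nabla_h$ denotes the derivative in the direction $h\in H$.

\begin{proposition}\label{prop41}
(a) For every regular $v$ and every $h\in H$,
\begin{equation}\label{4.1}
\ell_\rho(v+h)=\ell_\rho(v)\int_H e^{\rho(h,a)}\,\pi_\rho(da|v)\ \in(0,\infty].
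\end{equation}
(b) Given $h_1,\dots,h_n\in H$, for $\mu_W$-almost every $v$,
\begin{equation}\label{4.2}
\nabla_{h_1}\cdots\nabla_{h_n}\ell_\rho(v)
=\rho^n\ell_\rho(v)\int_H\prod_{i=1}^n(h_i,a)\,\pi_\rho(da|v).
\end{equation}
\end{proposition}

\paragraph{Remark:}
Only (a) is used below. Part (b) is the basic formula of
\cite[Proposition 4.1]{Za}. For $n=1,2$ it gives
$$
\nabla_h\log\ell_\rho(y_\rho)=\rho\,E\bigl((h,x)\,|\,y_\rho\bigr),\qquad
\nabla_h^2\log\ell_\rho(y_\rho)=\rho^2\Var\bigl((h,x)\,|\,y_\rho\bigr).
$$
Summing the last formula over $h=e_i$ gives the trace formula of \cite{Za}, and
the product rule gives the recursion for conditional moments. In finite
dimensions these facts are classical \cite{Es,HN}; see also \cite{DPS}.

\medskip
\proof
(a) By \eqref{2.1}, $L_\rho(a,v+h)=L_\rho(a,v)e^{\rho(h,a)}$ for $\mu_X$-almost
every $a$. Integrate in $a$.

(b) Translations by elements of $H$ preserve $\mu_W$-null sets. So, for almost
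every $v$, the function $t\mapsto\ell_\rho(v+\sum t_ih_i)/\ell_\rho(v)$ is finite
on $\mathbb{Z}^n$. By (a) it is a Laplace transform. It is therefore finite on
$\reals^n$ by convexity, hence smooth, and its derivatives at $0$ are the
corresponding moments.
\qed

\section{The GSV relation}

\begin{proposition}\label{prop51}
Let $x$ be $H$-valued with $E|x|^2<\infty$. Then $I$ is finite and differentiable
on $\reals$, and
\begin{equation}\label{5.1}
\frac{dI}{d\rho}=\rho\,E\bigl(|x|^2-|\bar x|^2\bigr)=\rho\,E|x-\bar x|^2 .
\end{equation}
\end{proposition}

\proof
Put $R(\rho)=E\log\ell_\rho(y_\rho)$. Since $L_0=\ell_0=1$, Lemma~\ref{lem31}
shows that $\log\ell_\rho(y_\rho)$ is integrable and that
\begin{equation}\label{5.2}
I(\rho)=\half\rho^2E|x|^2-R(\rho).
\end{equation}
Fix $\rho$. As $y_{\rho+t}=y_\rho+tx$, formula \eqref{4.1} with $v=y_\rho$ and
$h=tx$ gives
\begin{equation}\label{5.3}
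\log\ell_{\rho+t}(y_{\rho+t})-\log\ell_\rho(y_\rho)
=\log\frac{\ell_{\rho+t}}{\ell_\rho}(y_{\rho+t})+\Lambda(t)\qquad\text{a.s.},
\end{equation}
where
$$
\Lambda(t)=\log\int_H e^{t\rho(x,a)}\,\pi_\rho(da|y_\rho).
$$
By Lemma~\ref{lem31} the three logarithms in \eqref{5.3} are integrable, and the
one on the right has mean $O(t^2)$. Hence $\Lambda(t)$ is integrable for each
$t$, and
$$
\frac{R(\rho+t)-R(\rho)}{t}=E\,\frac{\Lambda(t)}{t}+O(t).
$$
For fixed $x$ and $y_\rho$, $\Lambda$ is the cumulant generating function of
$a\mapsto\rho(x,a)$ under $\pi_\rho(\cdot|y_\rho)$. So
$\Lambda(t)/t\to\rho(x,\bar x)$ a.s.\ as $t\to0$, and by \eqref{3.2} the
convergence is dominated by the integrable variable
$|\Lambda(1)|+|\Lambda(-1)|$. Therefore
\begin{equation}\label{5.4}
R'(\rho)=\rho\,E(x,\bar x)=\rho\,E|\bar x|^2 .
\end{equation}
Together with \eqref{5.2} and $E|x-\bar x|^2=E|x|^2-E|\bar x|^2$, this is
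\eqref{5.1}.
\qed

\paragraph{Remark (a):}
The reduction \eqref{5.2} is the one used in \cite{Za}. It is also familiar that
the variation of a density contributes nothing to first order, because the score
has mean zero. Inequality \eqref{3.1} is a form of this fact that requires no
differentiability.

\paragraph{Remark (b):}
By Proposition~\ref{prop41}, for $\rho\ne0$ equation \eqref{5.4} reads
$R'(\rho)=\rho^{-1}E|\nabla\log\ell_\rho(y_\rho)|^2$. This is the extended
de Bruijn identity of \cite[Section 6]{Za}.

\section{Signals of infinite energy}

The conditions stated in \cite{Za} do not by themselves imply $E|x|^2<\infty$.
For example, let $H$ be the space of square summable sequences, let
$W=\{v:\sum v_n^2/n^2<\infty\}$, and take $x=Ne_N$, where $(e_n)$ is the standard
basis and $P(N=n)$ is proportional to $n^{-2}$. Then $(x,h)$ is bounded for each
$h\in W^*$ and $E|x|^2=\infty$, while $I$ is at most the entropy of $N$, which is
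finite. We now show that such signals are covered as well.

Let $x^*$ be a copy of $x$ which, given $y_\rho$, is independent of $x$ and has
law $\pi_\rho(\cdot|y_\rho)$. Put
$$
m(\rho)=\half E|x-x^*|^2\in[0,\infty].
$$
If $m(\rho)<\infty$, then $\pi_\rho(\cdot|y_\rho)$ has a finite second moment
a.s. In that case $\bar x$ exists and $m(\rho)=E|x-\bar x|^2$.

\begin{proposition}\label{prop61}
Let $x$ be any $H$-valued signal such that $I(\rho_0)<\infty$ for some
$\rho_0\neq0$. Then, for every $\rho\ne0$, $I(\rho)$ and $m(\rho)$ are finite and
$I'(\rho)=\rho\,m(\rho)$.
\end{proposition}

\paragraph{Remark:}
This leaves out only the cases in which \eqref{1.1} has no meaning: either $I$ is
infinite for all $\rho\neq0$, or $\rho=0$ and the energy is infinite, so that the
right side is $0\cdot\infty$. For scalar signals the result is due to Wu and
Verd\'u \cite{WV}; see \cite{FGK} for the de Bruijn identity in $\reals^d$
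without moment assumptions. The splitting of the observation used below is the
incremental channel of \cite{GSV}.

\medskip
We first check that finite information forces a finite error.

\begin{lemma}\label{lem61}
For $\rho\neq0$, $\ \rho^2m(\rho)\le4I(\rho)$.
\end{lemma}

\noindent\textbf{Proof of Lemma:}
Assume $I(\rho)<\infty$. With respect to $\mu_X\times\mu_X\times\mu_W$, the law
$P$ of $(x,x^*,y_\rho)$ has density $L_\rho(a,v)L_\rho(b,v)/\ell_\rho(v)$. Let
$Q$ be the probability measure with density $L_\rho(\frac{a+b}{2},v)$. By the
parallelogram law this density equals
$\sqrt{L_\rho(a,v)L_\rho(b,v)}\,e^{\rho^2|a-b|^2/8}$ almost everywhere. Hence
$$
\log\frac{dP}{dQ}=\half\log\frac{L_\rho(a,v)}{\ell_\rho(v)}
+\half\log\frac{L_\rho(b,v)}{\ell_\rho(v)}-\frac{\rho^2}{8}|a-b|^2 .
$$
Integrating with respect to $P$ gives $0\le D(P\|Q)=I(\rho)-\rho^2m(\rho)/4$.
\qed

\noindent\textbf{Proof of Proposition:}
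Since $-w$ has the law of $w$, both $I$ and $m$ are even, and we consider
positive parameters only. Fix $0<\tau<\rho_0$. For $s>0$ let $z=sx+\tilde w$,
where $\tilde w$ is a copy of $w$ independent of $(x,w)$, and put
$r=\sqrt{\tau^2+s^2}$. Then
$$
\frac{\tau y_\tau+sz}{r}=rx+\frac{\tau w+s\tilde w}{r},\qquad
\frac{sy_\tau-\tau z}{r}=\frac{sw-\tau\tilde w}{r}.
$$
The two noises on the right are independent copies of $w$, and are independent of
$x$. Observing $(y_\tau,z)$ is thus equivalent to observing $y_r$.

Given $y_\tau$, the variable $z$ is the output of the channel with parameter $s$
and signal law $\nu=\pi_\tau(\cdot|y_\tau)$. Write $I_\nu$ and $m_\nu$ for the
information and the error with this signal law. The chain rule for mutual
information and iterated conditioning give
\begin{equation}\label{6.1}
I(r)=I(\tau)+E\,I_\nu(s),\qquad m(r)=E\,m_\nu(s).
\end{equation}
Taking $r=\rho_0$ shows that $I(\tau)<\infty$. By Lemma~\ref{lem61}, the variance
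$V$ of $\nu$ then satisfies $EV=m(\tau)<\infty$. So
Proposition~\ref{prop51} applies to $\nu$ a.s., and yields
$$
I_\nu(0)=0,\qquad 0\le I_\nu'(s)=s\,m_\nu(s)\le sV .
$$
Consequently both quantities in \eqref{6.1} are finite, and by dominated
convergence $\frac{d}{ds}I(r)=s\,m(r)$. Since $dr/ds=s/r$, we obtain
$I'(r)=r\,m(r)$ for all $r>\tau$. Finally, $\tau$ can be taken arbitrarily small.
\qed

\end{document}
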